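\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bx}{\mathbb X}
\newcommand{\bz}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\un}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MKW}{\mathcal H^A_{\mathrm{MKW}}}
\newcommand{\shu}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}

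\begin{document}

\title[Factorial decay and convergence of Lie--Butcher series]{Factorial decay and convergence of Lie--Butcher series for planarly branched rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curry, Ebrahimi-Fard, Manchon and Munthe-Kaas expanded the solution of a rough differential equation on a homogeneous space in planar forests, and proved convergence for analytic coefficients when the H\"older index $\gamma$ equals one. We prove convergence for every $\gamma\in\,]0,1]$. The series converges absolutely once the planar representatives of each non-planar forest are collected, and for $\gamma<1$ it may fail to do so otherwise. The main tool is a decay estimate for rough iterated integrals indexed by an arbitrary finite poset: up to an exponential factor, their largest possible size is the volume of the order polytope raised to the power $\gamma$. This contains the factorial decay theorems of Lyons and Boedihardjo, and answers the corresponding question for planarly branched rough paths. We also show that such an estimate does not hold in every combinatorial Hopf algebra.
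\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $\cM$ be a homogeneous space of a finite-dimensional Lie group with Lie algebra $\mathfrak g$, and let $A$ be an alphabet with $d$ letters. Maps $f_a\colon\cM\to\mathfrak g$, $a\in A$, induce vector fields $\#f_a$ on $\cM$, and hence an equation
\begin{equation}\label{rde}
	dY_t=\sum_{a\in A}\#f_a(Y_t)\,dX^a_t,\qquad Y_s=y,
\end{equation}
in which the control $X$ is H\"older continuous of index $\gamma\in\,]0,1]$. C.~Curry, K.~Ebrahimi-Fard, D.~Manchon and H.~Z.~Munthe-Kaas \cite{CEMM} give a meaning to \eqref{rde} by lifting $X$ to a \textsl{planarly branched rough path} $\bx$, a family of characters of the Munthe-Kaas--Wright Hopf algebra $\MKW$ \cite{MW}. The formal solution, evaluated on a test function $\psi$, is the Lie--Butcher series
\begin{equation}\label{series}
	\psi(Y_t)=\sum_\sigma\langle\bx_{st},\sigma\rangle\,F_\sigma\psi(y).
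\end{equation}
Here $\sigma$ runs over $A$-decorated planar forests, and the $F_\sigma$ are the elementary differential operators. For analytic data they bound the terms of degree $n$ by $C^n(n!)^{1-\gamma}|t-s|^{\gamma n}$, which gives convergence when $\gamma=1$ \cite[Corollaries 8.9 and 8.10]{CEMM}. Their estimate of the coefficients \cite[Theorem 4.4 and Corollary 4.7]{CEMM} is
\begin{equation}\label{old}
	|\langle\bx_{st},\sigma\rangle|\le C^{|\sigma|}\,\frac{(|\sigma|!)^{1-\gamma}}{\sigma!}\,|t-s|^{\gamma|\sigma|},
\end{equation}
where $\sigma!$ is the planar forest factorial. They ask for decay at the rate $(\sigma!)^{-\gamma}$, for $\MKW$ and for a general class of combinatorial Hopf algebras \cite[Remark 4.5]{CEMM}.

\medskip

For words this rate is due to T.~Lyons \cite{L98}. For non-planar trees it was conjectured by M.~Gubinelli \cite{G10} and proved by H.~Boedihardjo \cite{B18}. As for convergence, stochastic Taylor series were treated by G.~Ben Arous \cite{BA89} and by F.~Baudoin and X.~Zhang \cite{BZ}. Q.~Feng and X.~Zhang \cite{FZ} showed that the Taylor series of an analytic equation on a vector space, driven by a geometric rough path, converges when it is summed degree by degree. On a vector space one also knows that $B$-series with exponentially bounded coefficients converge, see \cite{BS}. In the planar setting, solutions have been constructed by H.~Kern and T.~Lyons \cite{KL} and by X.~Gao, N.~Li and D.~Manchon \cite{GLM}. K.~Ebrahimi-Fard and L.~Rahm \cite{ER} identify planarly branched rough paths with geometric ones over a larger alphabet. That identification changes the basis, whereas the estimates below concern individual forests.

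\medskip

Our first result (Theorem \ref{thm:poset}) applies to an arbitrary finite poset $P$. Let $1/P!$ be the volume of its order polytope. Every rough iterated integral indexed by $P$, geometric or not, satisfies
\[
	|X_{st}(P)|\le\frac{\big(C_\gamma\|X\|\,|t-s|^\gamma\big)^{|P|}}{(P!)^\gamma},
\]
with an explicit constant depending only on $\gamma$. For every $P$ this is optimal up to the value of the constant. Chains give Lyons' estimate and rooted trees give Boedihardjo's. Binary trees give the rate $(\sigma!)^{-\gamma}$ for planarly branched rough paths (Theorem \ref{thm:planar}). More generally the rate holds in all Hopf algebras whose coproduct is given by cutting posets (Corollary \ref{cor:hopf}). Some such hypothesis is needed, since the exponent $1-\gamma$ in \eqref{old} cannot be lowered for general combinatorial Hopf algebras (Proposition \ref{prop:hopf-counter}).

\medskip

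Our second result removes the restriction $\gamma=1$ from the convergence theorem. Decay of the coefficients is not enough for this. Indeed, the sum of the absolute values of the terms of \eqref{series} is finite for small times if the data have Gevrey order $\gamma$ (Theorem \ref{thm:absolute}), but it may be infinite for any larger order (Corollary \ref{cor:divergence}). We show that all the necessary cancellations take place among the planar representatives $\sigma$ of a single non-planar forest $\wt\sigma$. For analytic data and any $\gamma$ we obtain
\[
	\Big\|\sum_{\sigma\twoheadrightarrow\wt\sigma}\langle\bx_{st},\sigma\rangle F_\sigma\Big\|\le\frac{\big(\Lambda|t-s|^\gamma\big)^{|\wt\sigma|}}{(\wt\sigma!)^\gamma}
\]
in the operator norm used in \cite{CEMM} (Theorem \ref{thm:main}). Hence \eqref{series} converges at a geometric rate for small $|t-s|$, and its sum is the unique solution of \eqref{rde} (Corollary \ref{cor:solution}).

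\medskip

Section \ref{sec:posets} contains the decay estimate for posets. In Section \ref{sec:planar} we apply it to planar forests and to certain sums of them, indexed by two-coloured forests. These sums are the coefficients of \eqref{series} in a chart, which leads to the convergence theorem in Section \ref{sec:rde}. The counterexamples are in Section \ref{sec:optimal}, and a counting lemma is proved in the Appendix. Throughout, we write
\[
	N:=\lfloor1/\gamma\rfloor,\qquad \delta:=2^{\gamma-\frac1{N+1}}-1\in\,]0,1[,\qquad C_\gamma:=48\,(2e)^{1-\gamma}\,\delta^{-1}.
\]

\section{Rough paths and finite posets}
\label{sec:posets}

\subsection{Factorials and volumes}

Let $P$ be a finite poset. An \textsl{ideal} is a downward closed subset. A subset $Q$ is \textsl{convex} if $u<v<u'$ with $u,u'\in Q$ implies $v\in Q$. Connectedness refers to the comparability graph. The components of a convex subset are convex, and so are its ideals and their complements in it. The order polytope and the factorial are
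\[
	\Omega_P:=\{(t_v)\in[0,1]^P:\ t_u\le t_v\text{ whenever }u<v\},\qquad P!:=1/\mathrm{Vol}(\Omega_P).
\]
The factorial is multiplicative over components, and $P!=|P|\,(P\setminus\{v\})!$ if $v$ is a greatest element. Our orders are chronological, so that the root of a tree is its greatest element. This is opposite to the convention of \cite{CEMM}, and does not affect factorials.

We shall need a large box inside $\Omega_P$. The argument is that of J.~Kahn and J.~H.~Kim \cite{KK}.

\begin{lemma}\label{lem:box}
There are intervals $H_v$ of lengths $\lambda_v>0$ such that
\[
	\prod_{v\in P}H_v\subset\Omega_P\qquad\text{and}\qquad\prod_{v\in P}\lambda_v\ge\frac{e^{-|P|}}{P!}.
\]
\end{lemma}

\begin{proof}
Let $n=|P|$, and let $\Gamma$ be the set of $z\in[0,\infty[^P$ whose sum over each chain is at most $1$. By a theorem of R.~Stanley \cite{S86}, $\Gamma$ has the same volume as $\Omega_P$. Let $\lambda$ maximise $\prod z_v$ on $\Gamma$. Differentiating $\sum\log z_v$ at $\lambda$ shows that $\sum z_v/\lambda_v\le n$ for all $z\in\Gamma$. Hence
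\[
	\frac1{P!}\le\frac{n^n}{n!}\prod\lambda_v\le e^n\prod\lambda_v.
\]
Let $h_v\le1$ be the largest sum of $\lambda$ over a chain with top element $v$, and put $H_v=[h_v-\lambda_v,h_v]$. If $u<v$ then $h_u\le h_v-\lambda_v$, which gives the inclusion.
\end{proof}

\subsection{Factorial decay estimates}

\begin{definition}\label{def:poset}
A $\gamma$-regular rough path over $P$ is a family of real numbers $X_{st}(Q)$, indexed by $s\le t$ and by the convex subsets $Q$ of $P$, such that $X_{st}(\emptyset)=1$ and:
\begin{enumerate}
\item $X_{st}(Q)$ is the product of the values of $X_{st}$ on the components of $Q$,
\item $X_{st}(Q)=\sum_IX_{su}(I)X_{ut}(Q\setminus I)$ for $s\le u\le t$, where $I$ runs over the ideals of $Q$,
\item $|X_{st}(Q)|\le C(Q)(t-s)^{\gamma|Q|}$ for some finite constant $C(Q)$.
\end{enumerate}
We denote by $\|X\|$ the supremum of $|X_{st}(Q)|^{1/|Q|}(t-s)^{-\gamma}$ over $s<t$ and over connected convex $Q$ with $1\le|Q|\le N$.
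\end{definition}

\begin{theorem}\label{thm:poset}
Let $P$ be a poset with $n$ elements. Every $\gamma$-regular rough path over $P$ satisfies
\begin{equation}\label{poset-bound}
	|X_{st}(P)|\le\frac{\big(C_\gamma\|X\|(t-s)^\gamma\big)^n}{(P!)^\gamma}.
\end{equation}
Conversely, there is one with $\|X\|\le1$ and $X_{01}(P)\ge e^{-\gamma n}(P!)^{-\gamma}$.
\end{theorem}

A connected poset can have nearly $2^n$ ideals, while halving the time interval gains only a factor $2^{-\gamma n}$. A direct induction based on Chen's relation (2) therefore fails. We use weights which absorb the number of ideals. They are constructed in the Appendix.

\begin{lemma}\label{lem:weight}
There is a function $W$ on the convex subsets of $P$, multiplicative over components and satisfying $1\le W(Q)\le(16/\delta)^{|Q|}$, with the following property. If $Q$ is connected and convex, $\emptyset\ne R\subset Q$ and $R^-\subset R$, then
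\begin{equation}\label{weight}
	\sum_{\substack{I\text{ ideal of }Q\\ I\cap R=R^-}}W(I)\,W(Q\setminus I)\le(1+\delta)^{|Q\setminus R|}\,W(Q).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:poset}]
We may change time affinely, and multiply $X(Q)$ by the $|Q|$-th power of a constant. It is thus enough to prove $|X_{01}(P)|\le C_\gamma^n(P!)^{-\gamma}$ when $\|X\|\le1$.

\medskip

\noindent\textsl{First step: an exponential bound.} We show by induction on $k=|Q|$ that
\begin{equation}\label{step-one}
	|X_{st}(Q)|\le W(Q)(t-s)^{\gamma|Q|}.
\end{equation}
Both sides are multiplicative, so we suppose $Q$ connected. The case $k\le N$ follows from $W\ge1$. Let $k\ge N+1$, and let $S<\infty$ be the supremum of $|X_{st}(Q)|(t-s)^{-\gamma k}$. Take for $R$ a single element, and add the two corresponding instances of \eqref{weight}. This bounds the sum over all ideals by $2(1+\delta)^{k-1}W(Q)$. Chen's relation at the midpoint and the induction hypothesis now give
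\[
	2^{\gamma k}S\le2S+\sum_{I\ne\emptyset,Q}W(I)W(Q\setminus I)\le2S+\big(2(1+\delta)^{k-1}-2\big)W(Q).
\]
By the choice of $\delta$ we have $2<2(1+\delta)^k\le2^{\gamma k}$. Hence $S\le W(Q)$.

\medskip

\noindent\textsl{Second step: localisation.} Fix $m\ge0$. Let $\mathcal D$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-m}$, ordered from left to right, and write $X_{[s,t]}$ for $X_{st}$. Let $Q$ be convex, and let $J=(J_v)_{v\in Q}$ be a family of dyadic subintervals of $[0,1]$ of lengths at least $2^{-m}$. Put
\[
	X(Q;J):=\sum_\phi\ \prod_{D\in\mathcal D}X_D\big(\phi^{-1}(D)\big),
\]
where $\phi$ runs over the weakly increasing maps $Q\to\mathcal D$ such that $\phi(v)\subset J_v$ for all $v$. The fibres of such a map are convex, so this makes sense. The quantity $X(Q;J)$ is multiplicative over the components of $Q$. If all the $J_v$ equal the same interval $K$, it is $X_K(Q)$, by iteration of Chen's relation. We claim that
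\begin{equation}\label{step-two}
	|X(Q;J)|\le W(Q)\prod_{v\in Q}|J_v|^\gamma.
\end{equation}

We argue by induction on the length of a dyadic interval $K$ containing all the $J_v$, and may suppose $Q$ connected. Let $R=\{v:J_v\ne K\}$. If $R$ is empty, which is always the case when $K\in\mathcal D$, the claim is \eqref{step-one}. Otherwise let $K^-$ and $K^+$ be the left and right halves of $K$, and let $R^-=\{v\in R:J_v\subset K^-\}$. Sorting the maps $\phi$ according to the ideal $I=\{v:\phi(v)\subset K^-\}$, we get
\[
	X(Q;J)=\sum_{I\cap R=R^-}X(I;J^-)\,X(Q\setminus I;J^+),
\]
where $J^\pm_v=J_v$ for $v\in R$ and $J^\pm_v=K^\pm$ for $v\notin R$. The induction hypothesis and \eqref{weight} yield
\[
	|X(Q;J)|\le\big(2^{-\gamma}(1+\delta)\big)^{|Q\setminus R|}\,W(Q)\prod_{v\in Q}|J_v|^\gamma.
\]
As $1+\delta\le2^\gamma$, this proves \eqref{step-two}.

\medskip

\noindent\textsl{Third step: covering the order polytope.} Take $\lambda_v$ and $H_v$ from Lemma \ref{lem:box}. Let $\mu_v$ be the power of two with $\lambda_v/2<\mu_v\le\lambda_v$, and choose $m$ with $2^{-m}\le\min\mu_v$. Then
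\[
	X_{01}(P)=\sum_JX(P;J),
\]
where $J$ runs over the families of dyadic intervals with $|J_v|=\mu_v$. If a map $\phi$ contributes to $X(P;J)$, the midpoints of the $\phi(v)$ form a point of $\Omega_P\cap\prod J_v$. The boxes $\prod J_v$ which contribute are therefore contained in $\Omega_P+\prod[-\lambda_v,\lambda_v]$. The second summand is a translate of $2\prod H_v\subset2\Omega_P$, so by convexity these boxes lie in a translate of $3\Omega_P$. They have disjoint interiors, hence there are at most $3^n/(P!\prod\mu_v)$ of them. With \eqref{step-two} we obtain
\[
	|X_{01}(P)|\le\frac{(48/\delta)^n}{P!}\prod_v\mu_v^{\gamma-1}\le\frac{(48/\delta)^n}{P!}\big((2e)^nP!\big)^{1-\gamma}=\frac{C_\gamma^n}{(P!)^\gamma}.
\]

\medskip

\noindent\textsl{The lower bound.} Let $x^v\colon\RR\to\RR$ be continuous, constant on each side of $H_v$, and affine on $H_v$ with total increase $\lambda_v^\gamma$. Then $0\le x^v_t-x^v_s\le(t-s)^\gamma$ for $s\le t$. Define $X_{st}(Q)$ as the integral of $\prod_{v\in Q}dx^v(t_v)$ over the weakly increasing maps $v\mapsto t_v$ from $Q$ to $[s,t]$. Properties (1) and (2) hold by Fubini's theorem. Moreover $X_{st}(Q)$ lies between $0$ and $\prod_{v\in Q}(x^v_t-x^v_s)$, so (3) holds and $\|X\|\le1$. Finally $X_{01}(P)=\prod\lambda_v^\gamma$, because $\prod H_v\subset\Omega_P$.
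\end{proof}

\begin{remark}
We have not tried to optimise $C_\gamma$, which is smaller than $400/(\gamma-\frac1{N+1})$. For comparison, the constant obtained for trees in \cite{B18} contains the factor $\exp\big(7\sum_{i=0}^{N+1}(N+1)^{i+1}\big)$.
\end{remark}

\subsection{Hopf algebras of poset type}

We recall the setting of \cite[Sections 3 and 4]{CEMM}. Let $\cH$ be a real commutative connected graded Hopf algebra with a homogeneous basis $\cB$. It is \textsl{combinatorial} if its structure constants are non-negative integers and $\dim\cH_n$ grows at most exponentially. There is a unique linear form $q$ which equals $1$ on the unit and on the basis elements of degree one, and which satisfies $(q*q)(x)=2^{|x|}q(x)$ for homogeneous $x$. It is a character, and one sets $\sigma!=1/q(\sigma)$ for $\sigma\in\cB$.

A \textsl{$\gamma$-regular $\cH$-rough path} is a family $(\bx_{st})_{s,t\in\RR}$ of characters such that $\bx_{su}*\bx_{ut}=\bx_{st}$ for all $s,u,t$, and $|\langle\bx_{st},\sigma\rangle|\le C(\sigma)|t-s|^{\gamma|\sigma|}$ for all $\sigma\in\cB$. We put
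\[
	\|\bx\|:=\sup_{\substack{\sigma\in\cB\\1\le|\sigma|\le N}}\ \sup_{s\ne t}\frac{|\langle\bx_{st},\sigma\rangle|^{1/|\sigma|}}{|t-s|^\gamma}.
\]

\begin{definition}
A realisation of a poset $P$ in $\cH$ is a family of elements $x_Q\in\cH_{|Q|}$, indexed by the convex subsets of $P$ and multiplicative over components, such that $x_\emptyset=\un$ and
\[
	\Delta x_Q=\sum_{I\text{ ideal of }Q}x_I\otimes x_{Q\setminus I}.
\]
We say that $(\cH,\cB)$ is of poset type if each $\sigma\in\cB$ equals $x_P$ for a realisation of some poset $P$ in which $x_Q\in\cB$ for all connected $Q$.
\end{definition}

\begin{corollary}\label{cor:hopf}
If $(\cH,\cB)$ is of poset type, then every $\gamma$-regular $\cH$-rough path satisfies
\begin{equation}\label{hopf-bound}
	|\langle\bx_{st},\sigma\rangle|\le\frac{\big(C_\gamma\|\bx\|\,|t-s|^\gamma\big)^{|\sigma|}}{(\sigma!)^\gamma},\qquad\sigma\in\cB,\quad s,t\in\RR.
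\end{equation}
\end{corollary}

\begin{proof}
Let $\sigma=x_P$ as in the definition. Cutting $\Omega_Q$ along the hyperplanes $t_v=1/2$ gives
\[
	\frac{2^{|Q|}}{Q!}=\sum_I\frac1{I!\,(Q\setminus I)!}.
\]
Thus $1/Q!$ and $q(x_Q)$ obey the same recursion. They agree for $|Q|\le1$, whence $\sigma!=P!$. Now $X_{st}(Q)=\langle\bx_{st},x_Q\rangle$ is a rough path over $P$ with $\|X\|\le\|\bx\|$, and Theorem \ref{thm:poset} gives the case $s\le t$. For $s>t$, use the rough path $(s,t)\mapsto\bx_{-s,-t}$, which has the same norm.
\end{proof}

Any class of decorated posets which is stable under disjoint unions and under passing to convex subsets spans a Hopf algebra of poset type. Examples are rooted forests, which give the Butcher--Connes--Kreimer Hopf algebra, series-parallel posets, and all finite posets. The shuffle algebra is also of poset type, a word being realised by a chain. No bound on $\dim\cH_n$ is needed in Corollary \ref{cor:hopf}.

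\section{Planarly branched rough paths}
\label{sec:planar}

\subsection{The Hopf algebra of Lie group integrators}

The algebra $\MKW$ has the $A$-decorated planar forests as its basis. Its product $\shu$ shuffles forests, regarded as words in their trees. A non-empty forest is uniquely of the form
\[
	\omega'\times_a\omega'':=\omega'B^+_a(\omega''),
\]
where $B_a^+$ grafts a forest on a new root decorated by $a$. We extend $\times_a$ bilinearly. In Sweedler's notation, the coproduct by left admissible cuts is determined by the recursion \cite{MW}
\begin{equation}\label{coproduct}
	\Delta(\omega'\times_a\omega'')=(\omega'\times_a\omega'')\otimes\un+\sum(\omega'_1\shu\omega''_1)\otimes(\omega'_2\times_a\omega''_2).
\end{equation}
The factorial of $\sigma=\omega'\times_a\omega''$ is $\sigma!=|\sigma|\,\omega'!\,\omega''!$, see \cite[Section 6.1]{CEMM}. A planarly branched rough path is an $\MKW$-rough path.

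We write $\sigma\twoheadrightarrow\wt\sigma$ when $\sigma$ is a planar representative of the non-planar decorated forest $\wt\sigma$. The usual forest factorial of $\wt\sigma$ is denoted by $\wt\sigma!$.

\subsection{Two-coloured forests}

A \textsl{two-coloured forest} is a finite, possibly empty, sequence $\ft=\ft_1\cdots\ft_k$ of two-coloured trees. A \textsl{two-coloured tree} is a triple $[\fl,a,\fr]$, where $a\in A$ and $\fl,\fr$ are two-coloured forests. We picture it as a root decorated by $a$, joined to the trees of $\fl$ by edges of a first colour and to those of $\fr$ by edges of a second colour. There are at most $4^n$ planar forests with $n$ vertices, hence at most $(8d)^n$ two-coloured forests. Let $P_\ft$ be the vertex set of $\ft$, each vertex being greater than its descendants.

We attach to $\ft$ an element $\xi(\ft)$ of $\MKW$ and a non-planar forest $\pi(\ft)$. Both maps preserve the empty forest, and
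\begin{align*}
	\xi(\ft_1\cdots\ft_k)&=\xi(\ft_1)\shu\cdots\shu\xi(\ft_k),&\xi([\fl,a,\fr])&=\xi(\fl)\times_a\xi(\fr),\\
	\pi(\ft_1\cdots\ft_k)&=\pi(\ft_1)\cdots\pi(\ft_k),&\pi([\fl,a,\fr])&=\pi(\fl)\,B^+_a\big(\pi(\fr)\big).
\end{align*}
A convex subset $Q$ of $P_\ft$ induces a two-coloured forest $\ft|_Q$ with poset $Q$. Its trees may be listed in any order, since this does not affect $\xi$.

\begin{lemma}\label{lem:coloured}
Let $\ft$ be a two-coloured forest.
\begin{enumerate}
\item The elements $x_Q=\xi(\ft|_Q)$ form a realisation of $P_\ft$ in $\MKW$.
\item $\xi(\ft)$ is a sum of at most $|\ft|!$ planar representatives of $\pi(\ft)$, repetitions being allowed.
\item $P_\ft!\ge\pi(\ft)!$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\ft|$. For (1) it suffices to check the coproduct formula on a tree $[\fl,a,\fr]$, since $\Delta$ is multiplicative. An ideal of this tree is either the whole tree, or the union of an ideal of $P_\fl$ and an ideal of $P_\fr$. These two cases give the two terms of \eqref{coproduct}.

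For (2), the shuffle of two forests with $j$ and $k$ vertices has at most $\binom{j+k}j$ terms, each of which represents their disjoint union. The operation $\times_a$ produces a single term, of the required non-planar shape.

Both sides of (3) are multiplicative. For a tree $\ft=[\fl,a,\fr]$ we have
\[
	P_\ft!=|\ft|\,P_\fl!\,P_\fr!\ge\pi(\fl)!\,(|\fr|+1)\,\pi(\fr)!=\pi(\ft)!.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:planar}
The Hopf algebra $\MKW$ is of poset type, so that every $\gamma$-regular planarly branched rough path satisfies \eqref{hopf-bound}. If the decorations of a planar forest $\sigma$ are pairwise distinct, there is such a rough path with $\|\bx\|\le1$ and
\[
	\langle\bx_{01},\sigma\rangle\ge e^{-\gamma|\sigma|}(\sigma!)^{-\gamma}.
\]
\end{theorem}

\begin{proof}
Call a two-coloured tree \textsl{binary} if each vertex has at most one child of each colour. By uniqueness of the decomposition $\omega'\times_a\omega''$, the map $\xi$ is a bijection from binary trees to non-empty planar forests. This is Knuth's rotation correspondence. Connected convex subsets of a binary tree induce binary trees, so the first assertion follows from Lemma \ref{lem:coloured} (1) and Corollary \ref{cor:hopf}.

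Let $\sigma=\xi(\ft)$ with $\ft$ binary, and take the functions $x^v$ built for $P_\ft$ in the proof of Theorem \ref{thm:poset}. Use $x^v$ as the component of a path corresponding to the letter at $v$, and let the remaining components vanish. The arborified signature of this Lipschitz path is a planarly branched rough path \cite[Section 7.1]{CEMM}. Its value on a forest is, up to sign, the integral of the decorating components over the corresponding order polytope. As these components are monotone, the two estimates follow as in Theorem \ref{thm:poset}.
\end{proof}

The convergence theorem will use Theorem \ref{thm:poset} for all two-coloured forests.

\begin{proposition}\label{prop:coloured}
For a $\gamma$-regular planarly branched rough path $\bx$ and a two-coloured forest $\ft$, we have
\[
	|\langle\bx_{st},\xi(\ft)\rangle|\le\frac{\big(NC_\gamma\|\bx\|\,|t-s|^\gamma\big)^{|\ft|}}{(\pi(\ft)!)^\gamma}.
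\]
\end{proposition}

\begin{proof}
As before we may suppose $s\le t$. By Lemma \ref{lem:coloured} (1), the numbers $\langle\bx_{st},\xi(\ft|_Q)\rangle$ form a rough path over $P_\ft$. Its norm is at most $N\|\bx\|$, by (2) and the inequality $k!\le N^k$ for $k\le N$. Theorem \ref{thm:poset} and (3) give the result.
\end{proof}

\section{Rough differential equations on homogeneous spaces}
\label{sec:rde}

\subsection{The formal solution in a chart}

Let $E_1,\ldots,E_p$ be the analytic vector fields on $\cM$ induced by a basis of $\mathfrak g$, and let $f_a^\beta$ be the coordinates of $f_a$ in this basis. The operators in \eqref{series}, written $\#\mathcal F_\sigma$ in \cite{CEMM}, are given by $F_\un\psi=\psi$ and
\begin{equation}\label{def-F}
	F_{\omega'\times_a\omega''}\psi=\sum_{\beta=1}^p(F_{\omega''}f_a^\beta)\,F_{\omega'}(E_\beta\psi).
\end{equation}
Equivalently, for $\sigma=B^+_{a_1}(\omega_1)\cdots B^+_{a_k}(\omega_k)$,
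\begin{equation}\label{explicit-F}
	F_\sigma\psi=\sum_{\beta_1,\ldots,\beta_k}(F_{\omega_1}f_{a_1}^{\beta_1})\cdots(F_{\omega_k}f_{a_k}^{\beta_k})\,E_{\beta_1}\cdots E_{\beta_k}\psi.
\end{equation}
We use two standard properties of these operators \cite{MW}, \cite[Section 5]{CEMM}. First, by the Leibniz rule, the formal series $\mathbf F\psi:=\sum_\sigma(F_\sigma\psi)\,\sigma$ satisfies
\begin{equation}\label{leibniz}
	\mathbf F(\psi_1\psi_2)=\mathbf F\psi_1\shu\mathbf F\psi_2.
\end{equation}
Second, $\sigma\mapsto F_\sigma$ takes the Grossman--Larson product, which is dual to $\Delta$, to the composition of operators. In terms of the homogeneous parts of \eqref{series}, Chen's relation therefore reads
\begin{equation}\label{composition}
	D^n_{st}=\sum_{j+k=n}D^j_{su}D^k_{ut},\qquad\text{where }D^n_{st}:=\sum_{|\sigma|=n}\langle\bx_{st},\sigma\rangle F_\sigma.
\end{equation}

Suppose that the $f_a$ are analytic, and fix an analytic chart of $\cM$, of dimension $m$. Let $\cU\subset\mathbb C^m$ be an open set on which the $f_a^\beta$ and the $E_\beta$ extend to bounded holomorphic maps. Here $E_\beta$ is regarded as the $\mathbb C^m$-valued function $E_\beta\,\id$. We define operators $\Psi_\ft$ for two-coloured forests, and vector fields $g_\ft$ for two-coloured trees, by $\Psi_\emptyset\psi=\psi$ and
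\[
	\Psi_{\ft_1\cdots\ft_k}\psi=\frac1{k!}\,\psi^{(k)}(g_{\ft_1},\ldots,g_{\ft_k}),\qquad g_{[\fl,a,\fr]}=\sum_\beta(\Psi_\fr f_a^\beta)\,\Psi_\fl E_\beta,
\]
where $\psi^{(k)}$ is the $k$-th derivative in the chart. The two colours thus record which factor of $f_a^\beta E_\beta$ is differentiated. The next identity is a variant of J.~Ecalle's arborification-coarborification transform \cite{E92,FM}.

\begin{proposition}\label{prop:coarbo}
For every holomorphic function $\psi$, we have the equality of formal series
\begin{equation}\label{coarbo}
	\sum_\sigma(F_\sigma\psi)\,\sigma=\sum_\ft(\Psi_\ft\psi)\,\xi(\ft).
\end{equation}
\end{proposition}

\begin{proof}
Put $\mathbf g=\mathbf F\,\id-\id$, a series without term of degree zero. By \eqref{leibniz}, the formula
\begin{equation}\label{taylor}
	\mathbf F\psi=\sum_{k\ge0}\frac1{k!}\,\psi^{(k)}(\mathbf g,\ldots,\mathbf g)
\end{equation}
holds for polynomials, forests being multiplied by $\shu$. At any point, the part of degree $n$ of either side depends only on the $n$-jet of $\psi$. So \eqref{taylor} holds for all $\psi$. On the other hand, \eqref{def-F} gives
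\begin{equation}\label{fixed-point}
	\mathbf g=\sum_{a,\beta}(\mathbf FE_\beta)\times_a(\mathbf Ff_a^\beta).
\end{equation}
Suppose that \eqref{coarbo} holds up to degree $n$ for all $\psi$, which is clear for $n=0$. Then \eqref{fixed-point} shows that, up to degree $n+1$, the series $\mathbf g$ equals $\sum g_\ft\,\xi(\ft)$, summed over two-coloured trees. Inserting this in \eqref{taylor} gives \eqref{coarbo} up to degree $n+1$.
\end{proof}

\subsection{Cauchy estimates}

We give $\mathbb C^m$ the maximum norm, and write $\|\cdot\|_\cU$ for the supremum over $\cU$. Let $\cV\subset\cU$ and $r>0$ be such that the closed polydiscs of radius $r$ centred in $\cV$ lie in $\cU$. For an operator $T$ on holomorphic functions, $\|T\|_{\cU,\cV}$ is the supremum of $\|T\psi\|_\cV$ over $\|\psi\|_\cU\le1$. Set
\[
	M:=\max_{a\in A}\sum_\beta\|f_a^\beta\|_\cU\,\|E_\beta\|_\cU.
\]

\begin{lemma}\label{lem:cauchy}
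We have $\|\Psi_\ft\|_{\cU,\cV}\le(eM/r)^{|\ft|}$ for every two-coloured forest, and $\|g_\ft\|_\cV\le M(eM/r)^{|\ft|-1}$ for every two-coloured tree.
\end{lemma}

\begin{proof}
Let $x\in\cV$, and let $g_1,\ldots,g_k$ be non-zero vectors. Then $\psi^{(k)}(x)(g_1,\ldots,g_k)$ is the coefficient of $z_1\cdots z_k$ in $\psi(x+\sum z_ig_i)$. Cauchy's inequality on the torus $|z_i|=r/(k|g_i|)$, together with $k^k\le e^kk!$, gives
\[
	\frac1{k!}\big|\psi^{(k)}(x)(g_1,\ldots,g_k)\big|\le(e/r)^k\,\|\psi\|_\cU\,|g_1|\cdots|g_k|.
\]
So the bound for trees with at most $n$ vertices implies the bound for forests with at most $n$ vertices. By definition of $g_{[\fl,a,\fr]}$, the latter implies the bound for trees with at most $n+1$ vertices.
\end{proof}

\subsection{Convergence of the formal solution}

For a non-planar decorated forest $\wt\sigma$, we collect the terms of \eqref{series} indexed by its distinct planar representatives:
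\[
	T_{st}(\wt\sigma):=\sum_{\sigma\twoheadrightarrow\wt\sigma}\langle\bx_{st},\sigma\rangle F_\sigma.
\]

\begin{theorem}\label{thm:main}
Let $\gamma\in\,]0,1]$, let $\bx$ be a $\gamma$-regular planarly branched rough path, and put $\Lambda:=8edNC_\gamma M\|\bx\|/r$. Then, for all $n\ge0$ and $s,t\in\RR$,
\begin{equation}\label{main-bound}
	\|D^n_{st}\|_{\cU,\cV}\le\sum_{|\wt\sigma|=n}(\wt\sigma!)^\gamma\,\|T_{st}(\wt\sigma)\|_{\cU,\cV}\le\big(\Lambda|t-s|^\gamma\big)^n.
\end{equation}
In particular $\sum_{\wt\sigma}T_{st}(\wt\sigma)$ converges absolutely in operator norm when $\Lambda|t-s|^\gamma<1$. If $\Lambda|t-s|^\gamma\le1/2$, there is a map $\varphi_{st}\colon\cV\to\cU$ such that $\|\varphi_{st}-\id\|_\cV\le r\Lambda|t-s|^\gamma$ and
\begin{equation}\label{pullback}
	\sum_{n\ge0}D^n_{st}\psi=\sum_{\wt\sigma}T_{st}(\wt\sigma)\psi=\psi\circ\varphi_{st}\quad\text{on }\cV,
\end{equation}
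for every bounded holomorphic function $\psi$ on $\cU$.
\end{theorem}

\begin{proof}
Project \eqref{coarbo} on the span of the planar representatives of $\wt\sigma$, and apply $\bx_{st}$. By Lemma \ref{lem:coloured} (2), this gives
\[
	T_{st}(\wt\sigma)=\sum_{\pi(\ft)=\wt\sigma}\langle\bx_{st},\xi(\ft)\rangle\,\Psi_\ft.
\]
Proposition \ref{prop:coloured}, Lemma \ref{lem:cauchy} and the bound $(8d)^n$ on the number of two-coloured forests yield
\[
	\sum_{|\ft|=n}(\pi(\ft)!)^\gamma\,|\langle\bx_{st},\xi(\ft)\rangle|\,\|\Psi_\ft\|_{\cU,\cV}\le\big(\Lambda|t-s|^\gamma\big)^n.
\]
This proves the second inequality in \eqref{main-bound}. The first follows from $\wt\sigma!\ge1$.

Now let $\rho=\Lambda|t-s|^\gamma\le1/2$, and define
\[
	\varphi_{st}:=\id+\sum_{\ft\text{ tree}}\langle\bx_{st},\xi(\ft)\rangle\,g_\ft.
\]
By the same estimates this series converges normally on $\cV$, and $\|\varphi_{st}-\id\|_\cV\le(r/e)\sum_{n\ge1}\rho^n\le r\rho$. In the absolutely convergent series $\sum_\ft\langle\bx_{st},\xi(\ft)\rangle\Psi_\ft\psi$, collect the forests with $k$ trees. Since $\bx_{st}$ is a character, their sum is
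\[
	\frac1{k!}\,\psi^{(k)}(\varphi_{st}-\id,\ldots,\varphi_{st}-\id).
\]
Summing over $k$ gives \eqref{pullback}, by Taylor's formula on a polydisc of radius $r$.
\end{proof}

Following A.~M.~Davie \cite{D08}, we call a continuous path $Y\colon[s,s+h]\to\cM$ a \textsl{solution} of \eqref{rde} if $Y_s=y$ and if, for every $\psi\in C^\infty(\cM)$,
\begin{equation}\label{davie}
	\psi(Y_t)=\sum_{n\le N}D^n_{ut}\psi(Y_u)+o(t-u)
\end{equation}
uniformly in $s\le u\le t\le s+h$. Well-posedness is not new, see \cite{KL,GLM}. The point of the next statement is that the series represents the solution.

\begin{corollary}\label{cor:solution}
Let the $f_a$ be analytic and let $y\in\cM$. Choose a chart centred at $y$, and $r>0$ so small that the open polydisc $\cU$ of radius $4r$ about the origin is as above, with its real points in the chart. If $\Lambda h^\gamma\le1/2$, then $Y_t=\varphi_{st}(y)$ is the unique solution of \eqref{rde} on $[s,s+h]$. For bounded holomorphic $\psi$ on $\cU$, all $k\ge0$ and all $t\in[s,s+h]$,
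\[
	\Big|\psi(Y_t)-\sum_{|\sigma|<k}\langle\bx_{st},\sigma\rangle F_\sigma\psi(y)\Big|\le2\big(\Lambda|t-s|^\gamma\big)^k\|\psi\|_\cU.
\]
\end{corollary}

\begin{proof}
Let $\cV_j$ be the open polydisc of radius $jr$ about the origin. Theorem \ref{thm:main} applies, with the same $\Lambda$, to each pair $(\cV_{j+1},\cV_j)$ with $j=1,2,3$, and to all times in $[s,s+h]$. The error bound follows at once. The maps $\varphi_{ut}$ are holomorphic on $\cV_3$ and preserve real points. By Cauchy's inequality they are uniformly Lipschitz on $\cV_2$.

The double series $\sum_{j,k}D^j_{uv}D^k_{vt}\,\id$ converges absolutely on $\cV_2$. We sum it once over $j$ and then $k$, using \eqref{pullback}, and once along diagonals, using \eqref{composition}. This gives
\begin{equation}\label{flow}
	\varphi_{vt}\circ\varphi_{uv}=\varphi_{ut}\quad\text{on }\cV_2.
\end{equation}
Thus $Y_t=\varphi_{ut}(Y_u)$. The path $Y$ is $\gamma$-H\"older and stays in the closed polydisc of radius $r/2$. By \eqref{main-bound} and \eqref{pullback}, relation \eqref{davie} holds for holomorphic $\psi$ with a remainder $O(\|\psi\|_\cU|t-u|^{\gamma(N+1)})$, and $\gamma(N+1)>1$. For smooth $\psi$, replace $\psi$ by its Taylor polynomial of order $N$ at $Y_u$. This leaves the sum in \eqref{davie} unchanged, and changes the left side by $O(|t-u|^{\gamma(N+1)})$. So $Y$ is a solution.

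Let $Y'$ be another solution, which agrees with $Y$ at a time $t_1<s+h$. Take $t>t_1$ close enough to $t_1$ that $Y'$ stays in $\cV_1$ on $[t_1,t]$. Applying \eqref{davie} to the coordinates gives $Y'_v-\varphi_{uv}(Y'_u)=o(v-u)$ on this interval. By \eqref{flow} and the Lipschitz bound, the map $u\mapsto\varphi_{ut}(Y'_u)$ has increments $o(v-u)$, so it is constant. Hence $Y'_t=\varphi_{t_1t}(Y_{t_1})=Y_t$. The set of times at which the two paths agree is closed, and we have shown that it is open to the right. It is therefore all of $[s,s+h]$.
\end{proof}

\subsection{Absolute convergence}

We say that a smooth function $\psi$ has \textsl{Gevrey order} $\theta\ge0$ at $y$ if there is a constant $B$ such that
\[
	|E_{\beta_1}\cdots E_{\beta_k}\psi(y)|\le B^{k+1}(k!)^\theta
\]
for all $k$ and all $\beta_1,\ldots,\beta_k$. Analytic functions have order $1$. Functions in a finite-dimensional space stable under the $E_\beta$ have order $0$. This covers polynomials on an orbit of a linear representation, such as a sphere or an isospectral manifold.

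\begin{theorem}\label{thm:absolute}
If the $f_a^\beta$ and $\psi$ have Gevrey order $\gamma$ at $y$, then $\sum_\sigma|\langle\bx_{st},\sigma\rangle F_\sigma\psi(y)|$ is finite for small $|t-s|$.
\end{theorem}

\begin{proof}
Let $\sigma$ have $n$ vertices and $k_0$ trees, and let $k_v$ be the number of children of the vertex $v$. Iterating \eqref{explicit-F} writes $F_\sigma\psi(y)$ as a sum of $p^n$ products. Each product consists of a derivative of order $k_0$ of $\psi$ and, for each $v$, a derivative of order $k_v$ of some $f_a^\beta$. As $k_0+\sum k_v=n$, we get
\[
	|F_\sigma\psi(y)|\le p^nB^{2n+1}\Big(k_0!\prod_vk_v!\Big)^\gamma.
\]
The recursion $\sigma!=|\sigma|\,\omega'!\,\omega''!$ and the inequality $|\sigma|\ge k_0$ give $\sigma!\ge k_0!\prod k_v!$ by induction. By Theorem \ref{thm:planar}, the terms of degree $n$ thus contribute at most $B\big(4dpB^2C_\gamma\|\bx\|\,|t-s|^\gamma\big)^n$.
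\end{proof}

\section{Optimality}
\label{sec:optimal}

In this section $\gamma<1$ and $A=\{a,b\}$. A \textsl{geometric} rough path is a rough path over the shuffle algebra. In signatures, the first letter of a word carries the earliest time.

\subsection{A rough path with slowly decaying signature}

The lower bound in Theorem \ref{thm:planar} uses a different path for each forest, and as many letters as vertices. We now show that the exponent $\gamma$ is already optimal for a single path with two components. We detect the size of its signature by a development into $\mathrm{SL}_2(\RR)$, a method which goes back to \cite{HL} and was used for rough paths in \cite{BGS}.

\begin{proposition}\label{prop:example}
There is a $\gamma$-regular geometric rough path $\bz$ such that, for all $t>0$, $\theta>\gamma$ and $B>0$,
\[
	\sup_{w\in A^*}B^{-|w|}(|w|!)^\theta\,|\langle\bz_{0t},w\rangle|=\infty.
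\]
\end{proposition}

\begin{proof}
Let $U_a=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $U_b=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and let $U_w$ be the product corresponding to a word $w$. For $\lambda>0$, put $\Theta_\lambda(\chi)=\sum_w\lambda^{|w|}\langle\chi,w\rangle U_w$. On linear forms $\chi$ for which this series converges absolutely, $\Theta_\lambda$ takes convolution to the matrix product. Lengths of paths are measured in the $\ell^1$ norm, so that the image of the signature of a path of length $L$ has norm at most $e^{\lambda L}$. We shall also use the inequality
\begin{equation}\label{entire}
	\sum_{n\ge0}\frac{x^n}{(n!)^\theta}=\sum_{n\ge0}2^{-n}\Big(\frac{(2x)^{n/\theta}}{n!}\Big)^\theta\le2\exp\big(\theta(2x)^{1/\theta}\big),\qquad x\ge0.
\end{equation}

\medskip

\noindent\textsl{A loop.} Regard $a$ and $b$ as the unit coordinate segments of $\RR^2$, and define paths by concatenation: $\ell_1=b$ and $\ell_{k+1}=\ell_k\,a\,\ell_k^{-1}a^{-1}$. By induction, the signature of $\ell_k$ vanishes in degrees $1,\ldots,k-1$. Let $g\in\mathrm{SL}_2(\RR)$ have lower left entry $c$, and let $u=\exp U_a$. Direct multiplication shows that $gug^{-1}u^{-1}$ has lower left entry $-c^2$ and trace $2+c^2$. Hence the signature of the loop $\ell=\ell_{N+1}$ is trivial up to degree $N$, and its image $g_*$ under $\Theta_1$ has trace $3$. In particular $g_*$ has an eigenvalue larger than $2$. Let $L$ be the length of $\ell$.

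\medskip

\noindent\textsl{The rough path.} Put $t_j=1/j!$ and $\tau_j=t_j-t_{j+1}=jt_{j+1}$ for $j\ge1$. Let $m_j$ be positive integers, to be chosen below, and put $\lambda_j=(m_j/\tau_j)^\gamma$. On $[t_{j+1},t_j]$, let $z$ run $m_j$ times round $\lambda_j^{-1}\ell$ at constant speed. Let $z$ vanish outside $]0,1]$.

For $t>0$, let $\zeta_t$ be the signature of $z$ on $[t_j,t]$, truncated at degree $N$, for any $t_j\le t$. It does not depend on $j$, because complete loops contribute trivially. Put $\zeta_t=\un$ for $t\le0$. Then $\zeta_s^{-1}*\zeta_t$ is the truncated signature of at most two pieces of loops, each of duration at most $|t-s|$. A piece of duration $h$ of a loop of duration $\eta$ has length $L\eta^{\gamma-1}h\le Lh^\gamma$. So $\zeta_s^{-1}*\zeta_t$ is a truncated $\gamma$-regular rough path of norm at most $2L$.

Let $\bz$ be its unique extension \cite{L98}, \cite[Theorem 4.4]{CEMM}. On compact subintervals of $]0,\infty[$ the path $z$ is Lipschitz, so there $\bz$ is its signature. Corollary \ref{cor:hopf} and \eqref{entire} give
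\begin{equation}\label{growth}
	\|\Theta_\lambda(\bz_{st})\|\le2\exp\big(C\lambda^{1/\gamma}|t-s|\big),
\end{equation}
where $C$ depends only on $\gamma$.

\medskip

\noindent\textsl{The lower bound.} The length $L_j$ of $z$ on $[t_j,1]$ depends only on $m_1,\ldots,m_{j-1}$. Since $\gamma<1$, we can choose the $m_j$ successively so that $\lambda_jL_j\le m_j/j$ and $m_j\ge\tau_j^{-j}$. The second condition gives $m_j\to\infty$ and $\lambda_j\le m_j^{\gamma(1+1/j)}$.

Fix $t>0$, and take $j$ with $t_j<t$. Apply $\Theta_{\lambda_j}$ to the identity
\[
	\bz_{t_{j+1}t_j}=\bz_{t_{j+1}0}*\bz_{0t}*\bz_{tt_j}.
\]
The left side becomes $g_*^{m_j}$. We bound the first factor on the right by \eqref{growth}, noting that $\lambda_j^{1/\gamma}t_{j+1}=m_j/j$, and the last factor by $e^{\lambda_jL_j}$. This yields
\[
	2^{m_j}\le2\,e^{(C+1)m_j/j}\,\|\Theta_{\lambda_j}(\bz_{0t})\|.
\]
If the supremum in the statement were finite, \eqref{entire} would bound $\log\|\Theta_{\lambda_j}(\bz_{0t})\|$ from above by $O(\lambda_j^{1/\theta})$. This is $o(m_j)$ because $\theta>\gamma$, a contradiction.
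\end{proof}

\subsection{Failure of absolute convergence}

The planar arborification $\mathfrak a$ is the Hopf algebra morphism from $\MKW$ to the shuffle algebra defined by $\mathfrak a(\omega'\times_a\omega'')=(\mathfrak a(\omega')\shu\mathfrak a(\omega''))\,a$. Thus $\bx=\bz\circ\mathfrak a$ is a $\gamma$-regular planarly branched rough path \cite[Section 7.1]{CEMM}.

\begin{corollary}\label{cor:divergence}
Let $\gamma<\theta<1$. On $\cM=\RR$, acted on by translations, take $f_a=f_b=1$ and $\bx=\bz\circ\mathfrak a$. The entire function $\psi(x)=\sum_k(k!)^{\theta-1}x^k$ has Gevrey order $\theta$ at $0$, and
\[
	\sum_\sigma|\langle\bx_{0t},\sigma\rangle F_\sigma\psi(0)|=\infty\qquad\text{for every }t>0.
\]
\end{corollary}

\begin{proof}
The operator $F_\sigma$ vanishes as soon as $\sigma$ has an edge. A forest without edges is a word $w$, in which case $\mathfrak a(\sigma)=w$ and $F_\sigma\psi(0)=\psi^{(|w|)}(0)=(|w|!)^\theta$. Apply Proposition \ref{prop:example}.
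\end{proof}

So the order $\gamma$ in Theorem \ref{thm:absolute} cannot be raised. In particular, $\gamma=1$ is the only index for which \eqref{series} converges absolutely for all analytic data, and the planar representatives in Theorem \ref{thm:main} cannot be separated.

\subsection{General combinatorial Hopf algebras}

\begin{proposition}\label{prop:hopf-counter}
There is a commutative combinatorial Hopf algebra $(\cH,\cB)$, with $\sigma!=1$ for all $\sigma\in\cB$, and a $\gamma$-regular $\cH$-rough path $\bx$ such that
\[
	\sup_{\sigma\in\cB}\frac{|\langle\bx_{01},\sigma\rangle|}{B^{|\sigma|}(|\sigma|!)^{1-\theta}}=\infty\qquad\text{for all }B>0\text{ and }\theta>\gamma.
\]
\end{proposition}

\begin{proof}
Let $\cH$ be the polynomial algebra on symbols $x_w$ of degree $|w|$, indexed by the non-empty words on $A$. Take the monomials as a basis, put $x_\emptyset=\un$, and define
\[
	\Delta x_w=\sum_{uv=w}\binom{|w|}{|u|}\,x_u\otimes x_v.
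\]
This is deconcatenation on the elements $x_w/|w|!$, so $\cH$ is a Hopf algebra. Its structure constants are non-negative integers, and $\dim\cH_n\le4^n$. The binomial formula gives $q(x_w)=1$, so that $q=1$ on all monomials. The assignment $x_w\mapsto|w|!\,w$ extends to a Hopf algebra morphism to the shuffle algebra. The pull-back $\bx$ of $\bz$ satisfies $\langle\bx_{01},x_w\rangle=|w|!\,\langle\bz_{01},w\rangle$, and Proposition \ref{prop:example} applies.
\end{proof}

This Hopf algebra is non-degenerate and has a combinatorial morphism to the shuffle algebra, so it satisfies the hypotheses under which \eqref{old} is proved in \cite{CEMM}. In that generality the exponent $1-\gamma$ is therefore optimal, and \eqref{hopf-bound} is false.

\begin{remark}
The question in \cite[Remark 4.5]{CEMM} is phrased in terms of a recursively defined majorant $q_\gamma(\sigma)$ of the coefficients. The majorant itself does not decay like $(\sigma!)^{-\gamma}$, even on $\MKW$. Indeed, it takes a common value $\kappa_n$ on words of length $n$, and its functoriality under $\mathfrak a$ gives $q_\gamma(\sigma)=n!\,\kappa_n/\sigma!$ for $|\sigma|=n$. By Proposition \ref{prop:example}, the sequence $n!\,\kappa_n$ is not exponentially bounded. But the forest of degree $n$ obtained by always splitting $\omega'\times_a\omega''$ as evenly as possible satisfies $\log\sigma!\le\sum_{2^j\le n}2^j\log(n/2^j)=O(n)$. This is why we estimate the rough path directly.
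\end{remark}

\section*{Appendix: Tight spanning forests}

We prove Lemma \ref{lem:weight}. The forests used below are the simplices of a regular triangulation of the root polytope of the poset. The idea of counting such simplices by their degree sequences is borrowed from A.~Postnikov \cite{P09}. We need no result from that theory.

\medskip

An \textsl{edge} is a pair $(u,v)$ of elements of $P$ with $u<v$. Give the edges positive costs $\kappa(u,v)$ which are linearly independent over $\mathbb Q$. Let $Q$ be convex, with $c(Q)$ components. A \textsl{potential} on $Q$ is a map $h\colon Q\to\RR$ such that
\[
	h(v)-h(u)\le\kappa(u,v)\qquad\text{for all edges }(u,v)\text{ in }Q.
\]
Let $T(h)$ be the set of \textsl{tight} edges, those for which equality holds. As an unoriented graph on $Q$ it has no cycle, since a cycle would give a linear relation between the costs.

Let $\cT(Q)$ be the set of those forests $T(h)$ which have exactly $c(Q)$ components, and define
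\[
	\nu(Q):=|\cT(Q)|,\qquad W(Q):=\nu(Q)\,\delta^{c(Q)-|Q|}.
\]
Potentials can be chosen independently on the components of $Q$, so $\nu$ and $W$ are multiplicative.

\medskip

\noindent\textsl{Every $T(h)$ is contained in a member of $\cT(Q)$.} Suppose that a component $S$ of $T(h)$ is not a component of $Q$. Then some edge joins $S$ to $Q\setminus S$. Shift $h$ on $S$ by a constant, in the direction which reduces the slack of this edge, until a new edge first becomes tight. All previously tight edges remain tight, and we repeat the operation. Starting from $h=0$ shows that $\nu(Q)\ge1$, whence $W(Q)\ge1$.

\medskip

\noindent\textsl{We have $\nu(Q)\le16^{|Q|}$.} We may suppose $Q$ connected, with $k$ elements. Let $T=T(h)$ and $T'$ be members of $\cT(Q)$ with the same in-degree and the same out-degree at each vertex. Then
\[
	\sum_{(u,v)\in T}\kappa(u,v)=\sum_{(u,v)\in T}\big(h(v)-h(u)\big)=\sum_{(u,v)\in T'}\big(h(v)-h(u)\big)\le\sum_{(u,v)\in T'}\kappa(u,v).
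\]
By symmetry the total costs are equal, so $T=T'$. Each of the two degree sequences consists of $k$ non-negative integers with sum $k-1$. Hence $\nu(Q)\le\binom{2k-2}{k-1}^2\le16^k$, and $W(Q)\le(16/\delta)^{|Q|}$.

\medskip

\noindent\textsl{Proof of \eqref{weight}.} Let $Q$ be connected, let $I$ be an ideal of $Q$, and put $I'=Q\setminus I$. For $T\in\cT(Q)$, let $\mathrm{cut}_T(I)$ be the number of edges of $T$ between $I$ and $I'$.

Take $T_1=T(h_1)\in\cT(I)$ and $T_2=T(h_2)\in\cT(I')$. Every edge between $I$ and $I'$ has its lower end in $I$. So, for a large constant $C$, the map equal to $h_1$ on $I$ and to $h_2-C$ on $I'$ is a potential, with tight set $T_1\cup T_2$. Hence $T_1\cup T_2$ is contained in some $T\in\cT(Q)$. The tree $T$ has no further edge inside $I$ or inside $I'$, as such an edge would close a cycle. It follows that $T$ and $I$ determine $(T_1,T_2)$. Counting edges also gives $\mathrm{cut}_T(I)=c(I)+c(I')-1$. Therefore
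\[
	W(I)\,W(I')=\delta^{1-|Q|}\,\nu(I)\,\nu(I')\,\delta^{c(I)+c(I')-1}\le\delta^{1-|Q|}\sum_{T\in\cT(Q)}\delta^{\mathrm{cut}_T(I)}.
\]

Now fix $T$, and root it at an element of $R$. To a subset $I$ with $I\cap R=R^-$, associate the set $S$ of those $v\in Q\setminus R$ for which exactly one of $v$ and its parent lies in $I$. Moving outwards from the root, one recovers $I$ from $S$. Moreover $\mathrm{cut}_T(I)\ge|S|$. Since $\delta\le1$, we get
\[
	\sum_{I\cap R=R^-}\delta^{\mathrm{cut}_T(I)}\le\sum_{S\subset Q\setminus R}\delta^{|S|}=(1+\delta)^{|Q\setminus R|}.
\]
Summing over $T$ and using $W(Q)=\delta^{1-|Q|}\nu(Q)$ gives \eqref{weight}.\qed

\begin{thebibliography}{99}

\bibitem{BZ} F.~Baudoin, X.~Zhang, \textsl{Taylor expansion for the solution of a stochastic differential equation driven by fractional Brownian motions}, arXiv:1112.2760.

\bibitem{BA89} G.~Ben Arous, \textsl{Flots et s\'eries de Taylor stochastiques}, Probab. Theory Related Fields \textbf{81} (1989), 29--77.

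\bibitem{B18} H.~Boedihardjo, \textsl{Decay rate of iterated integrals of branched rough paths}, Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 945--969. arXiv:1501.05641.

\bibitem{BGS} H.~Boedihardjo, X.~Geng, N.~P.~Souris, \textsl{Path developments and tail asymptotics of signature for pure rough paths}, Adv. Math. \textbf{364} (2020), 107043.

\bibitem{BS} G.~Bogfjellmo, A.~Schmeding, \textsl{The tame Butcher group}, arXiv:1509.03452.

\bibitem{CEMM} C.~Curry, K.~Ebrahimi-Fard, D.~Manchon, H.~Z.~Munthe-Kaas, \textsl{Planarly branched rough paths and rough differential equations on homogeneous spaces}, J. Differential Equations \textbf{269} (2020), 9740--9782. Statement numbers refer to arXiv:1804.08515.

\bibitem{D08} A.~M.~Davie, \textsl{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008), abm009.

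\bibitem{ER} K.~Ebrahimi-Fard, L.~Rahm, \textsl{A survey on the Munthe-Kaas--Wright Hopf algebra}, arXiv:2306.04381.

\bibitem{E92} J.~Ecalle, \textsl{Singularit\'es non abordables par la g\'eom\'etrie}, Ann. Inst. Fourier \textbf{42} (1992), 73--164.

\bibitem{FM} F.~Fauvet, F.~Menous, \textsl{Ecalle's arborification-coarborification transforms and Connes--Kreimer Hopf algebra}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017), 39--83.

\bibitem{FZ} Q.~Feng, X.~Zhang, \textsl{Taylor expansions and Castell estimates for solutions of stochastic differential equations driven by rough paths}, arXiv:1209.4624.

\bibitem{GLM} X.~Gao, N.~Li, D.~Manchon, \textsl{Rough differential equations and planarly branched universal limit theorem}, arXiv:2412.16479.

\bibitem{G10} M.~Gubinelli, \textsl{Ramification of rough paths}, J. Differential Equations \textbf{248} (2010), 693--721.

\bibitem{HL} B.~Hambly, T.~Lyons, \textsl{Uniqueness for the signature of a path of bounded variation and the reduced path group}, Ann. of Math. \textbf{171} (2010), 109--167.

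\bibitem{KK} J.~Kahn, J.~H.~Kim, \textsl{Entropy and sorting}, J. Comput. System Sci. \textbf{51} (1995), 390--399.

\bibitem{KL} H.~Kern, T.~Lyons, \textsl{Flow techniques for non-geometric RDEs on manifolds}, arXiv:2310.13556.

\bibitem{L98} T.~Lyons, \textsl{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.

\bibitem{MW} H.~Z.~Munthe-Kaas, W.~M.~Wright, \textsl{On the Hopf algebraic structure of Lie group integrators}, Found. Comput. Math. \textbf{8} (2008), 227--257.

\bibitem{P09} A.~Postnikov, \textsl{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{S86} R.~P.~Stanley, \textsl{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\end{thebibliography}

\end{document}
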